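\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\out}[2]{|#1\rangle\langle #2|}
\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}
\def\rB{\mathrm{B}}\def\rD{\mathrm{D}}\def\rF{\mathrm{F}}\def\rS{\mathrm{S}}\def\rT{\mathrm{T}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\large The optimal lower bound on the fidelity between two states\\ in terms of trace distance and spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lower Fuchs--van de Graaf inequality, and its extension by Zhang, Bu and Wu to the segment joining two states, estimate the fidelity from the trace distance. We find the best possible form of these inequalities when the nonzero eigenvalues of one state are known. The new bound is explicit, is attained for every singular state at every distance, and is strictly larger than the old one unless the distance is a sum of eigenvalues. In general no commuting pair attains it. We also give the sharp bound in terms of the trace distance and the Bures distance together.
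\end{abstract}

\section{Introduction}

Let $\rD(\cH_d)$ denote the set of density operators on a Hilbert space of dimension $d$. For $\rho,\sigma\in\rD(\cH_d)$, the \emph{fidelity} is the number
\[
\rF(\rho,\sigma)=\Tr\sqrt{\sqrt\rho\,\sigma\sqrt\rho}.
\]
We use the same formula for unnormalized positive operators. The square of $\rF$ is Uhlmann's transition probability \cite{Uhlmann,Jozsa}, a standard measure of how well one state approximates another. We write $\rT(\rho,\sigma)=\frac12\norm{\rho-\sigma}_1$ for the trace distance and, following \cite{ZW}, $\rB(\rho,\sigma)=\sqrt{1-\rF(\rho,\sigma)^2}$ for the Bures distance. Fuchs and van de Graaf \cite{FvdG} showed that
\begin{equation}\label{eq:fvdg}
1-\rT(\rho,\sigma)\le\rF(\rho,\sigma)\le\sqrt{1-\rT(\rho,\sigma)^2}.
\end{equation}
The cases of equality are studied in \cite{LKAT}.

Zhang and Wu \cite{ZW} considered the mixed path $\rho_\lambda=\lambda\rho+(1-\lambda)\sigma$, $\lambda\in[0,1]$. They proved
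\begin{equation}\label{eq:zbw}
\rF(\rho,\rho_\lambda)\ge1-(1-\sqrt\lambda)\,\rT(\rho,\sigma)
\end{equation}
for pure states, deduced the weaker inequality with $\rB$ in place of $\rT$ for all states, and conjectured \eqref{eq:zbw} in general. Zhang, Bu and Wu \cite{ZBW} proved the conjecture. It also follows from Audenaert's bound on telescopic R\'enyi entropies \cite{Audenaert}, since $\rF(\rho,\tau)\ge\Tr\sqrt\rho\sqrt\tau$. Binette's reverse Pinsker inequality \cite{Binette}, applied after a measurement that attains the fidelity, gives the two-sided version
\begin{equation}\label{eq:binette}
\rF(\rho,\sigma)\ge1-\rT(\rho,\sigma)\Big(\frac1{1+u}-\frac1{1+U}\Big)
\quad\text{if } u^2\rho\le\sigma\le U^2\rho,
\end{equation}
where $0\le u<1<U\le\infty$ and $U=\infty$ means that there is no upper constraint. See \cite{HT} for other quantum divergences.

These inequalities are the same for every $\rho$. Bounds adapted to a fixed reference state are known in the opposite direction, where the trace distance is bounded from above. This is the case for Pinsker's inequality \cite{OW,BHK,MSW}, where sums of probabilities or eigenvalues play a role, and for the right-hand inequality in \eqref{eq:fvdg}, by recent work of Rey-Bellet \cite[Proposition 6.5]{RB}. For the left-hand inequality the answer is standard when $\rho$ is pure, namely $\rF^2\ge1-\rT$. We have not found it in the literature for mixed states, where it requires minimizing a concave function over a trace-norm ball.

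Here we solve this problem along the whole path $\rho_\lambda$, obtaining the optimal bound in terms of $\lambda$, $\rT(\rho,\sigma)$ and the nonzero spectrum of $\rho$. A second, more elementary theorem improves \eqref{eq:zbw} and \eqref{eq:binette} along the path by using the Bures distance instead of the spectrum.

\section{Main result}

The states $\rho=\diag(t,1-t,0)$ and $\sigma=\diag(0,1-t,t)$ give equality in \eqref{eq:zbw}, so no better bound depends on $\lambda$ and $\rT$ alone. In this example the spectrum of $\rho$ is tuned to the distance $t$. We now fix $\rho$ and ask for the best bound at every distance.

Let $p_1\ge\dots\ge p_r>0$ be the nonzero eigenvalues of $\rho$, counted with multiplicity, and set $p_0=0$. For $I\subseteq\{1,\dots,r\}$ let $p(I)=\sum_{i\in I}p_i$. We call these numbers the \emph{subset sums} of $\rho$. Throughout,
\[
\kappa=1-\sqrt\lambda,\qquad\text{so that}\qquad 1-\lambda=2\kappa-\kappa^2 .
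\]
Given $t\in[0,1]$, call a triple $(I,i,j)$ \emph{admissible} if
\[
i\in\{1,\dots,r\}\setminus I,\qquad j\in\{0,\dots,r\}\setminus(I\cup\{i\}),\qquad p_j\le t-p(I)\le p_i .
\]
There is always such a triple with $j=0$ and $I=\{1,\dots,i-1\}$. For an admissible triple put $\theta=t-p(I)$ and $h=p_i+p_j-\kappa\theta\ge0$, and define
\begin{equation}\label{eq:delta}
\delta_\rho(\lambda,t)=\min_{(I,i,j)\ \text{admissible}}
\Big(\sqrt{h^2+\kappa^2(p_i-\theta)(\theta-p_j)}-h\Big)\ \ge0 .
\end{equation}
If $t$ is a subset sum, there is an admissible triple with $j=0$ and $\theta\in\{0,p_i\}$, and so $\delta_\rho(\lambda,t)=0$.

\begin{thrm}\label{th:main}
Let $\rho\in\rD(\cH_d)$ and $\lambda,t\in[0,1]$. Every $\sigma\in\rD(\cH_d)$ with $\rT(\rho,\sigma)\le t$ satisfies
\begin{equation}\label{eq:main}
\rF(\rho,\lambda\rho+(1-\lambda)\sigma)\ge1-(1-\sqrt\lambda)\,t+\delta_\rho(\lambda,t).
\end{equation}
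If $\rho$ is singular, then equality holds for some $\sigma$ with $\rT(\rho,\sigma)=t$. Thus \eqref{eq:main} is the best bound that depends only on $\lambda$, $t$ and the nonzero eigenvalues of $\rho$.
\end{thrm}

\begin{proof}
We regard $\rho$ as a positive definite operator on its support $\cK$, and scalars as multiples of the identity of $\cK$. To an operator $\omega\ge0$ on $\cK$ we associate
\begin{equation}\label{eq:PCS}
P=\rho^{-1/2}\omega\rho^{-1/2},\qquad C=\lambda+(1-\lambda)P,\qquad S=\sqrt{\rho C\rho},
\end{equation}
and
\[
G(\omega)=\Tr S=\rF(\rho,\lambda\rho+(1-\lambda)\omega).
\]
We first evaluate $G$ on a special family of operators, and then show that a minimizer must belong to that family.

\medskip\noindent\emph{Step 1: blocks, and the case of equality.}
For $a>0$ and $0\le b\le\theta\le a$ let
\begin{align}
\varphi_{a,b}(\theta)&=\sqrt{(a+b)^2-(1-\lambda)(a+b)\theta-\kappa^2ab}\label{eq:phi1}\\
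&=\sqrt{(a+b-\kappa\theta)^2+\kappa^2(a-\theta)(\theta-b)}.\label{eq:phi2}
\end{align}
Both $\Tr S$ and the \emph{loss} $\Tr(\rho-\omega)=\Tr\rho(1-P)$ are additive over orthogonal subspaces invariant under $\rho$ and $P$. We call such a subspace a \emph{block} if it is of one of the following two types.

(a) It has dimension one, and on it $\rho=a$ and $0\le P\le1$. As $P$ varies, the loss $\theta=a(1-P)$ ranges over $[0,a]$. The contribution to $\Tr S$ is $\sqrt{a^2-(1-\lambda)a\theta}=\varphi_{a,0}(\theta)$.

(b) It has dimension two, $\rho$ has eigenvalues $a\ge b$ on it, and $P$ is a projection of rank one. As $P$ varies, the loss $\theta$ ranges over $[b,a]$. On this subspace $\rho^2=(a+b)\rho-ab$, so $\Tr\rho^2(1-P)=(a+b)\theta-ab$. Hence
\begin{align*}
(\Tr S)^2&=\Tr S^2+2\det S\\
&=a^2+b^2-(1-\lambda)\big((a+b)\theta-ab\big)+2\sqrt\lambda\,ab=\varphi_{a,b}(\theta)^2 .
\end{align*}

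Now choose an orthonormal eigenbasis of $\rho$ in $\cK$ and an admissible triple $(I,i,j)$. Let $P=0$ on the eigenvectors indexed by $I$. If $j=0$, let the eigenvector $i$ span a block of type (a); otherwise let the eigenvectors $i,j$ span a block of type (b). In either case give this block the loss $\theta=t-p(I)$. Let $P=1$ on the remaining eigenvectors. We call the resulting $\omega=\rho^{1/2}P\rho^{1/2}$ \emph{standard}. It satisfies $0\le\omega\le\rho$ and $\Tr(\rho-\omega)=t$, and
\begin{align}
G(\omega)&=\sqrt\lambda\,p(I)+\big(1-p(I)-p_i-p_j\big)+\varphi_{p_i,p_j}(\theta)\notag\\
&=1-\kappa t+\sqrt{h^2+\kappa^2(p_i-\theta)(\theta-p_j)}-h .\label{eq:standard}
\end{align}
If $\rho$ is singular on $\cH_d$, take a triple attaining \eqref{eq:delta} and a unit vector $v\perp\cK$. The state $\sigma=\omega+t\out{v}{v}$ has $\rT(\rho,\sigma)=t$ and $\rF(\rho,\rho_\lambda)=G(\omega)$. It therefore gives equality in \eqref{eq:main}.

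\medskip\noindent\emph{Step 2: reduction to the support.}
Write $A_\pm$ for the positive and negative parts of a Hermitian operator $A$, and let
\[
\cC_t=\{\omega\ge0\text{ on }\cK:\ \Tr(\rho-\omega)_+\le t\}.
\]
Suppose $\rT(\rho,\sigma)\le t$, and let $\omega$ be the compression of $\sigma$ to $\cK$. Then $\rF(\rho,\rho_\lambda)=G(\omega)$. Since $\Tr A_+=\max_{0\le Q\le1}\Tr QA$ does not increase under compression, $\omega\in\cC_t$. It remains to prove that
\begin{equation}\label{eq:goal}
G(\omega)\ge1-\kappa t+\delta_\rho(\lambda,t)\qquad\text{for all }\omega\in\cC_t .
\end{equation}
For $t\in\{0,1\}$ we have $\delta_\rho=0$, and \eqref{eq:goal} follows from the monotonicity of $G$, with $G(\rho)=1$ and $G(0)=\sqrt\lambda$. Both sides of \eqref{eq:goal} are continuous in $\lambda$, because admissibility does not involve $\lambda$. So we may assume $0<t<1$ and $0<\lambda<1$.

The set $\cC_t$ is closed and convex, and $G(\omega)\ge\sqrt{(1-\lambda)p_r\Tr\omega}$. Hence $G$ attains its minimum on $\cC_t$. From now on $\omega$ is a minimizer. By \eqref{eq:standard}, it suffices to show that $\omega$ is standard.

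\medskip\noindent\emph{Step 3: optimality conditions.}
Put
\[
\tau=\lambda\rho+(1-\lambda)\omega,\qquad \Delta=\rho-\omega,\qquad
M=\rho^{-1/2}S\rho^{-1/2},\qquad X=M^{-1}.
\]
From $S^2=\rho^{1/2}\tau\rho^{1/2}\ge\lambda\rho^2$ and the operator monotonicity of the square root we obtain
\begin{equation}\label{eq:M}
M\rho M=\tau,\qquad M\ge\sqrt\lambda .
\end{equation}
As $S>0$, the function $G$ is differentiable at $\omega$, with gradient $\frac{1-\lambda}2X$. By the convexity of $\cC_t$, the point $\omega$ also minimizes $\omega'\mapsto\Tr X\omega'$ over $\cC_t$. Since $\Tr A_+=\min\{\Tr V: V\ge0,\ V\ge A\}$, this is the semidefinite program
\[
\min\{\Tr X\omega':\ \omega'\ge0,\ V\ge0,\ \omega'+V\ge\rho,\ \Tr V\le t\}.
\]
It is strictly feasible because $t>0$. By Slater's theorem \cite{Watrous}, the dual program has the same value and attains it. That is, there are an operator $Z$ and a number $\beta\ge0$ with
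\[
0\le Z\le X,\qquad Z\le\beta,\qquad \Tr X\omega=\Tr Z\rho-\beta t .
\]
The last equation can be written as
\[
\Tr(X-Z)\omega+\Tr Z\Delta_-+\Tr(\beta-Z)\Delta_++\beta(t-\Tr\Delta_+)=0 .
\]
All four terms are nonnegative, so they all vanish, and
\begin{equation}\label{eq:kkt}
(X-Z)\omega=0,\qquad Z\Delta_-=0,\qquad(\beta-Z)\Delta_+=0 .
\end{equation}
If $\beta$ were zero, then $Z=0$ and hence $\omega=0$, which is impossible for $t<1$. So $\beta>0$ and $\Tr\Delta_+=t$.

\medskip\noindent\emph{Step 4: $\omega\le\rho$.}
By \eqref{eq:M} and \eqref{eq:kkt},
\[
\rho M=X\tau=\lambda X\rho+(1-\lambda)Z\omega
=\big(\lambda X+(1-\lambda)Z\big)\rho-(1-\lambda)\beta\Delta_+ .
\]
Adding this identity to its adjoint shows that $D=\lambda X+(1-\lambda)Z-M$ solves the Lyapunov equation $D\rho+\rho D=2(1-\lambda)\beta\Delta_+$. Therefore
\[
D=2(1-\lambda)\beta\int_0^\infty e^{-s\rho}\Delta_+e^{-s\rho}\,ds\ \ge0 .
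\]
Suppose that $\Delta v=-\eta v$ for a unit vector $v$ and some $\eta>0$. Then $Zv=0$ by \eqref{eq:kkt}, so
\[
\langle v|(M-\lambda M^{-1})|v\rangle=-\langle v|D|v\rangle\le0 .
\]
As $M\ge\sqrt\lambda$, this forces $Mv=\sqrt\lambda\,v$. Then \eqref{eq:M} gives $\langle v|\tau|v\rangle=\lambda\langle v|\rho|v\rangle$, that is, $\langle v|\omega|v\rangle=0$. But $\langle v|\omega|v\rangle=\langle v|\rho|v\rangle+\eta>0$, a contradiction. Hence $\Delta=\Delta_+$. In particular $0\le P\le1$, and the loss of $\omega$ equals $t$.

\medskip\noindent\emph{Step 5: $\cK$ is an orthogonal sum of blocks.}
Define
\[
H_1=\rho^{1/2}(X-Z)\rho^{1/2}\ge0,\qquad H_2=\rho^{1/2}(\beta-Z)\rho^{1/2}\ge0,\qquad H=H_1-H_2 .
\]
By \eqref{eq:kkt} and Step 4, $H_1P=0$ and $H_2(1-P)=0$. Consequently $H$ commutes with $P$, and
\begin{equation}\label{eq:signs}
HP(1-P)=0,\qquad H\ge0\text{ on }\ker P,\qquad H\le0\text{ on }\ker(1-P).
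\end{equation}
Let $N=\rho-\beta S$. Then $H=\rho S^{-1}\rho-\beta\rho=NS^{-1}\rho=\rho S^{-1}N$. Together with $C=\rho^{-1}S^2\rho^{-1}$, this gives
\[
HC\rho=NS,\qquad HCH=N^2 .
\]
The operator $R=HC+S$ is Hermitian, because $H$ commutes with $C$. The product
\[
R\rho=NS+S\rho=\rho S+S\rho-\beta S^2
\]
is Hermitian too, so $R$ commutes with $\rho$. Expanding $N^2$, we find that
\begin{equation}\label{eq:Gamma}
\Gamma:=H^2C=N^2=(\rho-\beta R)\rho .
\end{equation}
The first expression for $\Gamma$ commutes with $P$, and the last commutes with $\rho$.

Let $\cE$ be an eigenspace of $\Gamma$, with eigenvalue $g^2$, $g\ge0$. It is invariant under $\rho$ and $P$, and hence under $C,S,N,H$ and $R$. We restrict all these operators to $\cE$.

If $g=0$, then $N=0$, so $S=\rho/\beta$ and $C=\beta^{-2}$. Thus $P$ is a scalar, and an eigenbasis of $\rho$ splits $\cE$ into blocks of type (a).

If $g>0$, then $H$ is invertible, and $P$ is a projection by \eqref{eq:signs}. The equation $H^2C=g^2$ and the signs in \eqref{eq:signs} determine $H$:
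\[
H=\frac g{\sqrt\lambda}(1-P)-gP,\qquad HC=g\sqrt\lambda\,(1-P)-gP .
\]
Moreover $N^2=g^2$, so $N=g(2Q-1)$ for a projection $Q$. By \eqref{eq:Gamma},
\[
g^2\rho^{-1}=\rho-\beta R=N-\beta HC ,
\]
and hence $\rho^{-1}$ is a linear combination of $1$, $P$ and $Q$. Jordan's lemma (see \cite{Halmos}) says that a finite-dimensional space carrying two orthogonal projections is an orthogonal sum of common invariant subspaces of dimension at most two. For $P$ and $Q$, these subspaces are also invariant under $\rho$. A two-dimensional one on which $P$ has rank one is a block of type (b). On each of the others $P$ is a scalar, and they split into blocks of type (a).

\medskip\noindent\emph{Step 6: $\omega$ is standard.}
By Steps 1 and 5,
\[
G(\omega)=\sum_n\varphi_{a_n,b_n}(\theta_n),\qquad b_n\le\theta_n\le a_n,\qquad\sum_n\theta_n=t,
\]
where $n$ runs over the blocks and $b_n=0$ for type (a). By Step 1, any other choice of the $\theta_n$ obeying these constraints is realized by an element of $\cC_t$. Each $\varphi_{a,b}$ is strictly concave by \eqref{eq:phi1}. If two of the $\theta_n$ were interior to their intervals, we could move them in opposite directions and decrease $G$. So at most one is interior.

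On a block whose loss is an endpoint of its interval, $P$ is diagonal in an eigenbasis of $\rho$, with entries $0$ or $1$. If there is an interior block, let it define $i$ and $j$, with $j=0$ for type (a). If there is none, let $i$ be any index and $j=0$. Let $I$ consist of the remaining indices at which $P=0$. Then $(I,i,j)$ is admissible and $\omega$ is standard. This proves \eqref{eq:goal} and the theorem.
\end{proof}

The minimum over triples can be removed at some cost, which yields bounds in closed form.

\begin{cor}\label{cor:closed}
Let $\rho,\sigma\in\rD(\cH_d)$, $\lambda\in[0,1]$ and $t=\rT(\rho,\sigma)$. Let $t_-\le t\le t_+$ be the subset sums of $\rho$ nearest to $t$ from below and from above. Then
\begin{align}
\rF(\rho,\rho_\lambda)^2&\ge(1-\kappa t)^2+\kappa^2(t-t_-)(t_+-t)\label{eq:gap}\\
&\ge1-(1-\lambda)t-\kappa^2\,\frac{1-\Tr\rho^2}2 .\label{eq:purity}
\end{align}
If $p_1\ge\frac12$, the last fraction may be replaced by $p_1(1-p_1)$. For $\lambda<1$, we have $\delta_\rho(\lambda,t)>0$ if and only if $t$ is not a subset sum of $\rho$.
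\end{cor}

\begin{proof}
Take a triple attaining \eqref{eq:delta}. The numbers $p(I)+p_j\le t$ and $p(I)+p_i\ge t$ are subset sums, so
\[
y:=\kappa^2(p_i-\theta)(\theta-p_j)\ge\kappa^2(t_+-t)(t-t_-).
\]
Together with the observation after \eqref{eq:delta}, this proves the last assertion. Next, $c=1-\kappa t-h=1-p_i-p_j-\kappa\,p(I)$ is nonnegative. Theorem~\ref{th:main} therefore gives
\[
\rF(\rho,\rho_\lambda)^2\ge\big(c+\sqrt{h^2+y}\big)^2\ge(c+h)^2+y,
\]
which implies \eqref{eq:gap}.

The right side of \eqref{eq:gap} equals $1-(1-\lambda)t-\kappa^2A(t)$, where
\[
A(x)=x(1-x)-(x-t_-)(t_+-x).
\]
The function $A$ is affine and $A(t_\pm)=t_\pm(1-t_\pm)$. So $A(t)$ is at most the largest value of $s(1-s)$ over the subset sums $s$. Every such value is at most $\sum_{k<l}p_kp_l=\frac12(1-\Tr\rho^2)$. If $p_1\ge\frac12$, no subset sum lies strictly between $1-p_1$ and $p_1$, and the largest value is $p_1(1-p_1)$.
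\end{proof}

When $\rho$ has rank two, $d\ge3$ and $p_2\le t\le p_1$, the state built from the triple $(\emptyset,1,2)$ gives equality in both \eqref{eq:gap} and \eqref{eq:purity}.

A triple with $j=0$ shows that $\delta_\rho(\lambda,t)\le\kappa p_1/2$. For highly mixed states, then, the spectrum adds little to \eqref{eq:zbw}. The next theorem uses instead the fidelity between the endpoints of the path, or equivalently their Bures distance. Its proof reduces to probability distributions by a measurement, as in \cite{ZBW}. The resulting classical problem is of the kind studied in \cite{GSS}, and we solve it explicitly.

\begin{thrm}\label{th:bures}
Let $\rho,\sigma\in\rD(\cH_d)$, $t=\rT(\rho,\sigma)$ and $\lambda\in(0,1)$. Put $\ell(x)=\sqrt{\lambda+(1-\lambda)x^2}$. Let $U\in(1,\infty]$ be such that $\sigma\le U^2\rho$, with no condition when $U=\infty$. If $u\in[0,1]$ satisfies
\begin{equation}\label{eq:hyp}
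\rF(\rho,\sigma)\ge1-t\Big(\frac1{1+u}-\frac1{1+U}\Big),
\end{equation}
then
\begin{equation}\label{eq:bures}
\rF(\rho,\rho_\lambda)\ge1-(1-\lambda)\,t\Big(\frac1{1+\ell(u)}-\frac1{1+\ell(U)}\Big).
\end{equation}
\end{thrm}

\begin{proof}
The fidelity is the minimum over measurements of the classical fidelity of the outcome distributions \cite{FC}. Choose a measurement that attains $\rF(\rho,\rho_\lambda)$. Let $(a_n)$ and $(b_n)$ be its outcome distributions for $\rho$ and $\sigma$, omitting outcomes with $a_n=b_n=0$. Put $x_n=\sqrt{b_n/a_n}\in[0,U]$. Then $t'=\sum_n(a_n-b_n)_+\le t$ and $f=\sum_n\sqrt{a_nb_n}\ge\rF(\rho,\sigma)$. With the convention $1/\infty=0$,
\[
1-f=\sum_n\frac{a_n-b_n}{1+x_n},\qquad
1-\rF(\rho,\rho_\lambda)=(1-\lambda)\sum_n\frac{a_n-b_n}{1+\ell(x_n)} .
\]
Define
\[
m(x)=(1-\lambda)^2\,\frac x{\ell(x)}\Big(\frac{1+x}{1+\ell(x)}\Big)^2,\qquad
\psi(x)=\frac{1-\lambda}{1+\ell(x)}-\frac{m(u)}{1+x}.
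\]
The function $m$ is nonnegative and increasing on $[0,\infty)$. Indeed, $x/\ell(x)$ is increasing, and the derivative of $(1+x)/(1+\ell(x))$ has the sign of $\ell(x)+\lambda-(1-\lambda)x>0$. Since
\[
\psi'(x)=\frac{m(u)-m(x)}{(1+x)^2},
\]
the function $\psi$ increases on $[0,u]$ and decreases on $[u,\infty]$. Thus $\psi(x_n)\le\psi(u)$ for every $n$. If $a_n<b_n$, then $u\le1<x_n\le U$, and so $\psi(x_n)\ge\psi(U)$. It follows that
\begin{align*}
1-\rF(\rho,\rho_\lambda)-m(u)(1-f)&=\sum_n(a_n-b_n)\psi(x_n)\\
&\le t'\big(\psi(u)-\psi(U)\big)\le t\big(\psi(u)-\psi(U)\big).
\end{align*}
Finally, bound $1-f\le1-\rF(\rho,\sigma)$ by \eqref{eq:hyp}. The terms containing $m(u)$ cancel, leaving \eqref{eq:bures}.
\end{proof}

For $u<1$ set $w_1=t/(1-u^2)$ and $w_2=t/(U^2-1)$. Whenever $w_1+w_2\le1$, the pair
\begin{equation}\label{eq:pair}
\rho=\diag(w_1,\,w_2,\,1-w_1-w_2),\qquad\sigma=\diag(w_1-t,\,w_2+t,\,1-w_1-w_2)
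\end{equation}
gives equality in both \eqref{eq:hyp} and \eqref{eq:bures}.

By \eqref{eq:binette}, the hypothesis \eqref{eq:hyp} holds whenever $u^2\rho\le\sigma$. For such $u$, the conclusion is exactly \eqref{eq:binette} for the pair $(\rho,\rho_\lambda)$. Unless $(\rho,\sigma)$ itself saturates \eqref{eq:binette}, a larger $u$ is allowed, and \eqref{eq:bures} is strictly stronger.

Taking $U=\infty$ and using $\rF(\rho,\sigma)=\sqrt{1-\rB^2}$, we get a bound in the two distances alone:
\begin{equation}\label{eq:TB}
\rF(\rho,\rho_\lambda)\ge1-\frac{(1-\lambda)\,\rT}{1+\sqrt{\lambda+(1-\lambda)u^2}},\qquad
u=\frac{\rT}{1-\sqrt{1-\rB^2}}-1,
\end{equation}
for $0<\rT\le\rB^2$. In this range $0\le u\le\rF(\rho,\sigma)$, so $w_1\le1$ and \eqref{eq:pair} attains the bound.

In the remaining range $\rB^2\le\rT\le\rB$, the optimal bound is $\sqrt{1-(1-\lambda)\rB^2}$. It follows from the known concavity of $\rF^2$ in each argument \cite{Jozsa}. It is attained by $\rho=\out00$ and a qubit state $\sigma$ with diagonal $(1-\rB^2,\rB^2)$, whose off-diagonal entry can be chosen to give any $\rT$ in this range.

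\section{Discussion}

As with \eqref{eq:zbw} in \cite{ZW,ZBW}, Theorem~\ref{th:main} can be turned into a statement about an arbitrary pair of states. Let $\rho\ne\sigma$, and let $\mu\in[0,1)$ satisfy $\sigma\ge\mu\rho$. The largest such number is $\mu=e^{-\rS_{\max}(\rho\|\sigma)}$, where $\rS_{\max}$ is the max-relative entropy \cite{Datta}. The state $\hat\sigma=(\sigma-\mu\rho)/(1-\mu)$ is at trace distance $\rT(\rho,\sigma)/(1-\mu)$ from $\rho$. Applying the theorem to $\hat\sigma$ with $\lambda=\mu$ gives
\begin{equation}\label{eq:smax}
\rF(\rho,\sigma)\ge1-\frac{\rT(\rho,\sigma)}{1+\sqrt\mu}+\delta_\rho\Big(\mu,\frac{\rT(\rho,\sigma)}{1-\mu}\Big).
\end{equation}
Without its last term, this is the main theorem of \cite{ZBW}. With it, the bound is optimal for every singular $\rho$ among all $\sigma\ge\mu\rho$ at the given distance. In the same way, \eqref{eq:purity} becomes
\[
\rF(\rho,\sigma)^2+\rT(\rho,\sigma)\ge1-\tfrac12(1-\sqrt\mu)^2\,(1-\Tr\rho^2).
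\]

The inequalities \eqref{eq:zbw} and \eqref{eq:binette} are saturated by commuting states. This is no longer so for \eqref{eq:main}. Take $\lambda=0$, $t=\frac12$ and $\rho=\diag(0.7,0.3,0)$. The left side of \eqref{eq:fvdg} gives $\rF^2\ge0.25$. Theorem~\ref{th:main} gives $\rF^2\ge0.29$, with equality for
\[
\sigma=\frac12\begin{pmatrix}0.7&\sqrt{0.21}&0\\ \sqrt{0.21}&0.3&0\\0&0&1\end{pmatrix}.
\]
A state commuting with this $\rho$ is diagonal. For diagonal states, the concavity argument of Step 6 leaves only the triples with $j=0$, and these give $\rF^2\ge0.35$. So the two-dimensional block is needed, and the optimal bound differs from its classical analogue.

The search over subsets in \eqref{eq:delta} is also intrinsic to the problem. By Corollary~\ref{cor:closed}, deciding whether \eqref{eq:zbw} can be saturated for a given singular $\rho$, distance $t$ and $\lambda<1$ means deciding whether $t$ is a subset sum. For rational data written in binary this problem is NP-complete \cite{GJ}.

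One question remains open. If $\rho$ is invertible, \eqref{eq:main} still holds, and it is attained once $\cH_d$ is enlarged by one dimension. We have not determined the exact minimum over states of $\cH_d$ itself, but we can locate it. Let $v$ be a unit eigenvector for the smallest eigenvalue $p_d$, let $\omega$ be an optimal standard operator, and put $\sigma=\omega+t\out{v}{v}$. Then $\rho-\sigma\le\rho-\omega$, so $\rT(\rho,\sigma)\le t$. The subadditivity of $A\mapsto\Tr\sqrt A$ on positive operators now gives
\[
0\le\min_{\rT(\rho,\sigma)\le t}\rF(\rho,\rho_\lambda)-\big(1-\kappa t+\delta_\rho(\lambda,t)\big)\le\sqrt{(1-\lambda)\,t\,p_d}.
\]

\section{Conclusion}

We have determined the least possible fidelity between a state and its mixture with another state, given the trace distance and the nonzero spectrum of the first state. This yields the optimal spectrum-dependent form of the lower Fuchs--van de Graaf inequality and of its refinement by the max-relative entropy. The proof shows that a worst-case state can be taken diagonal apart from a single $2\times2$ block. When the Bures distance is known in place of the spectrum, we have found the sharp bound as well.

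\end{document}
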